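\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\widetilde{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title{Computing a Connection Matrix from a Morse Decomposition\\ Faster than Matrix Multiplication}
\author{Claude}
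\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connection matrix records, in homological terms, how the Morse sets of a dynamical system are joined by trajectories. For a Morse decomposition of a simplicial complex with $n$ simplices, Dey, Haas, and Lipi\'nski compute one in $O(n^3)$ time by a variant of the persistence algorithm. We give a Las Vegas algorithm with expected running time $\sO(n^{3-2/\omega})$, where $\omega$ is the exponent of matrix multiplication. This is $O(n^{2.112})$ with the current bound on $\omega$, and it is below $n^\omega$ for every $\omega>2$. The time drops to $\sO(n^2)$ when the connection matrix has at most $n^{1/(\omega-1)}$ columns. The main ingredient is an algorithm that inverts a sparse matrix over any field within the same bound, improving on Eberly et al.\ and on Casacuberta and Kyng. We also show that such an ingredient is unavoidable: over $\ZZ_2$, connection matrices and sparse inverses have the same complexity exponent. This exponent is at least $2$. We do not determine whether it equals $2$.
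\end{abstract}

\section{Introduction}

A Morse decomposition separates the recurrent behavior of a dynamical system into finitely many Morse sets, between which the system flows in one direction only. Each Morse set has a local homological invariant, its Conley index. A connection matrix, introduced by Franzosa~\cite{Fr}, is a boundary operator on the direct sum of these indices, and its non-zero entries force chains of connecting trajectories. Robbin and Salamon~\cite{RS} recast the theory in terms of chain complexes filtered by a poset. In this form it applies to combinatorial multivector fields~\cite{LKMW,MW}, where it becomes a computational problem.

Harker, Mischaikow, and Spendlove~\cite{HMS} computed connection matrices by repeated discrete Morse reductions. Dey, Lipi\'nski, Mrozek, and Slechta~\cite{DLMS} gave a single-pass matrix reduction. Dey, Haas, and Lipi\'nski~\cite{DHL} then removed its row additions and its right-to-left column additions. Their main theorem states that the resulting algorithm {\sc ConMat} returns a connection matrix of an $n\times n$ filtered boundary matrix over $\ZZ_2$ in $O(n^3)$ time. The algorithm of Torras-Casas, Yim, and Pennig~\cite{TYP} has the same bound. In multiparameter persistence, the corresponding task is the minimization of a free complex~\cite{FK}. For two parameters, Dey, Lavrenko, and Mukherjee~\cite{DLM} recently computed minimal presentations in $O(n^\omega)$ time and proved a matching lower bound.

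In this work we go below matrix multiplication time. Throughout, $\omega\in(2,3]$ is a constant such that two $s\times s$ matrices can be multiplied in $O(s^\omega)$ operations, and $\sO$ hides powers of $\log n$. Suppose that the boundary matrix has $z$ non-zero entries, put $\mu=n+z$, and let $k\le n$ be the order of the connection matrix. Theorem~\ref{thm:main} computes a connection matrix, over any field and for any poset, in an expected
\[
\sO\bigl(n\mu+n(k\mu)^{1-1/\omega}\bigr)
\]
operations. Simplicial complexes have $\mu=O(n\log n)$, so for them the cost is $\sO(n^{3-2/\omega})$. This is $\sO(n^{7/3})$ with schoolbook multiplication and $O(n^{2.157})$ with $\omega=2.372$~\cite{ADVXXZ}. The recent bound $9/4$ on the exponent~\cite{OAI}, which holds over every field~\cite{ABZ,DLSW}, gives $O(n^{19/9+\varepsilon})$ for every $\varepsilon>0$.

These bounds require a faster way to invert sparse matrices. Eberly, Giesbrecht, Giorgi, Storjohann, and Villard~\cite{EGGSV} invert a matrix with $\sO(n)$ non-zero entries in $\sO(n^{3-1/(\omega-1)})$ operations. Casacuberta and Kyng~\cite{CK} obtained $O(n^{2.2131})$, the best previous bound known to us over finite fields, by balancing a cost $n^{3-\sigma}$ against an $n\times n^\sigma\times n$ matrix product. Our exponent $3-2/\omega$ is not the result of inserting newer multiplication bounds into their method. If the true exponent is $\omega_0$, their product has exponent at least $\omega_0(2+\sigma)/3$ by symmetrization. Their balance is therefore at least $5\omega_0/(\omega_0+3)$, which exceeds $3-2/\omega_0$ whenever $\omega_0>2$.

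We take the sparse block Krylov framework from~\cite{EGGSV}. We combine it with the principle of Baur and Strassen~\cite{BS} that an inverse is obtained by differentiating a determinant. Villard~\cite{Vi} carried this out for Kaltofen's scalar Krylov algorithm, and named the extension to the block algorithm as a further task. Our Proposition~\ref{prop:formula} is a block form of his computation. What is new is that, with sparse projections, this form can be evaluated without ever expanding the inverse of a block Hankel matrix. That expansion is the bottleneck of~\cite{EGGSV,CK}.

Two further results complete the picture. For dense inputs, the very matrix returned by {\sc ConMat} can be computed deterministically in $O(n^\omega)$ time, and the problem is as hard as matrix multiplication. For simplicial inputs, the problem is equivalent to sparse inversion, already in dimension two.

\section{Background and overview}

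\subsection{Combinatorial multivector fields and Morse decompositions}

We use the conventions of~\cite{DHL}. Let $K$ be a finite simplicial complex. A subset of $K$ is \emph{convex} if it contains every simplex that lies between two of its members in the face order.

\begin{definition}[Multivector field]
A \emph{multivector field} $\mv$ is a partition of $K$ into convex sets, called multivectors. A \emph{path} is a sequence of simplices in which each term is either a face of the previous one or lies in the same multivector.
\end{definition}

\begin{definition}[Morse decomposition]
A \emph{Morse decomposition} is a partition $K=\bigsqcup_{p\in P}M_p$ into \emph{Morse sets}, indexed by a poset $P$, such that a path from $M_{p'}$ to $M_p$ can exist only if $p\le p'$. The \emph{minimum} Morse decomposition consists of the classes of mutual reachability, ordered by reachability.
\end{definition}

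The \emph{Conley index} of $M_p$ is the homology of the boundary matrix restricted to the rows and columns in $M_p$. If $K$ has $n$ simplices, then a simplex with $j$ vertices satisfies $2^j-1\le n$. The boundary matrix therefore has at most $n\log_2(n+1)$ non-zero entries, whatever the dimension of $K$.

\subsection{Overview of the algorithm}

\textbf{Input.} The algorithm receives the non-zero entries of a filtered boundary matrix, with the dimension and the Morse set of each basis element.

\textbf{Execution.} {\sc ConMat} sorts the simplices into homogeneous ones, targetable ones, and the rest, which we call critical. We produce a similar three-way splitting, but only after a random change of basis inside each Morse set. The change of basis is never multiplied out, so products with the boundary matrix stay cheap. The connection matrix is then a Schur complement with respect to the block $T$ that has targetable rows and homogeneous columns. To apply $T^{-1}$, we compress a preconditioned copy of $T$ into $O(n/s)$ matrices of size $s\times s$. All dense arithmetic is done on these, and the result is expanded by Horner's rule.

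\textbf{Output.} The algorithm returns a connection matrix and the chain equivalences that relate it to the input. Its generators are chains, and need not correspond to individual simplices.

\subsubsection*{Example}
Take the square with vertices $1,2,3,4$, diagonal $13$, and triangles $123$ and $134$, over $\ZZ_2$. Let the boundary circle be one Morse set, and let the other three simplices be singletons. Declare $12,23,34$ homogeneous and $2,3,4$ targetable. Then $T^{-1}$ sends the vertex $3$ to $12+23$ and the vertex $4$ to $12+23+34$. The Schur complement $\Delta$ acts on $1,13,14,123,134$ by $\Delta(123)=13$ and $\Delta(134)=13+14$, and is zero otherwise.

\section{Algebraic formulation}

\paragraph{Filtered complexes and maps}
Fix a field $\FF$ and a finite poset $P$. We consider finite dimensional spaces $C=\bigoplus C_{p,q}$, graded by $p\in P$ and by a degree $q\in\ZZ$. A linear map $f$ between such spaces has blocks $f_{pp'}$, from grade $p'$ to grade $p$. It is \emph{filtered} if $f_{pp'}\neq0$ implies $p\le p'$. Write $f_\circ=\bigoplus_pf_{pp}$ for its diagonal part. Filtered maps satisfy $(fg)_\circ=f_\circ g_\circ$.

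A \emph{filtered chain complex} $(C,d)$ has a filtered map $d$ of degree $-1$ with $d^2=0$. A Morse decomposition defines one, with $C_{p,q}$ spanned by the $q$-simplices in $M_p$. A \emph{filtered boundary matrix} is the matrix of $d$ in a graded basis, ordered along a linear extension of $P$.

\paragraph{Conley complexes and connection matrices}
A \emph{filtered homotopy equivalence} is a chain homotopy equivalence whose maps and homotopies are all filtered. Taking diagonal parts shows that it preserves $H(C,d_\circ)$, the direct sum of the Conley indices. A \emph{Conley complex} of $(C,d)$ is a filtered homotopy equivalent complex $(\bar C,\bar d)$ with $\bar d_\circ=0$, and the matrix of $\bar d$ is a \emph{connection matrix}. Any two Conley complexes of $(C,d)$ are isomorphic by a filtered chain map~\cite{RS,HMS}. With $n=\dim C$, their dimension is
\[
k=\dim H(C,d_\circ)=n-2\rank d_\circ .
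\]

\paragraph{Splittings}
Consider a decomposition $C=C^h\oplus C^c\oplus C^t$ that respects both gradings. Denote its inclusions and projections by $\iota^x$ and $\pi^x$, and put $d^{xy}=\pi^xd\,\iota^y$ and $T=d^{th}$.

\begin{definition}
The decomposition is a \emph{splitting} if $T_\circ:C^h\to C^t$ is bijective. A splitting is \emph{complete} if $\dim C^h=\rank d_\circ$.
\end{definition}

The next statement is the cancellation lemma of algebraic Morse theory~\cite{Sk}; compare~\cite{HMS,TYP}. We include a proof for the form that we need.

\begin{prop}\label{prop:cancel}
For every splitting, $T$ is invertible. With
\begin{equation}\label{eq:schur}
\Delta=d^{cc}-d^{ch}T^{-1}d^{tc},\qquad
\varphi=\iota^c-\iota^hT^{-1}d^{tc},\qquad
\psi=\pi^c-d^{ch}T^{-1}\pi^t,
\end{equation}
the maps $\varphi$ and $\psi$ form a filtered homotopy equivalence between $(C^c,\Delta)$ and $(C,d)$. If the splitting is complete, then $\Delta_\circ=0$.
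\end{prop}

\begin{proof}
The map $1-T_\circ^{-1}T$ strictly lowers the grade in $P$. Hence $T^{-1}=\sum_{i\ge0}(1-T_\circ^{-1}T)^iT_\circ^{-1}$ exists and is filtered. Put $\gamma=\iota^hT^{-1}\pi^t$ and $e=1-d\gamma-\gamma d$. From $\gamma^2=0$ and $\gamma d\gamma=\gamma$ we get
\[
e\gamma=\gamma e=0,\qquad ed=de=d-d\gamma d,\qquad e^2=e .
\]
Since $\gamma$ has image $C^h$ and the same kernel as $\pi^t$, also $e\iota^h=0$ and $\pi^te=0$. Since $\gamma\iota^c=0$ and $\pi^c\gamma=0$, we have $\varphi=e\iota^c$, $\psi=\pi^ce$, and $\psi\varphi=1$. Moreover,
\[
\varphi\psi=e(1-\iota^h\pi^h-\iota^t\pi^t)e=e,\qquad \psi d\varphi=\pi^c(d-d\gamma d)\iota^c=\Delta .
\]
It follows that $\varphi\Delta=d\varphi$, $\Delta\psi=\psi d$, and $\Delta^2=0$. The filtered homotopy is $\gamma$. If the splitting is complete, then $\dim C^c=k=\dim H(C^c,\Delta_\circ)$, which forces $\Delta_\circ=0$.
\end{proof}

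\paragraph{Matrix tools}
We count operations in $\FF$ and random choices. Over a fixed finite field this is the running time up to logarithmic factors. We say that a matrix \emph{has cost} $\mu$ if both it and its transpose can be applied to a vector in $\sO(\mu)$ operations. We use the Schwartz--Zippel lemma and the following known results.

\begin{itemize}
\item[(F1)] Two $s\times s$ polynomial matrices of degree $O(m)$ can be multiplied in $\sO(ms^\omega)$ operations~\cite{CaKa}. Toeplitz and Vandermonde matrices with at most $N$ rows and columns have cost $N$~\cite{Pan}.
\item[(F2)] The rank of a matrix with at most $N\le n$ rows and columns and cost $\mu\ge N$ can be computed in $\sO(N\mu)$ operations, with error probability $n^{-c}$ for any fixed $c$~\cite{Wi,KS}.
\item[(F3)] Let $H$ be an invertible block Hankel matrix with $m\times m$ blocks of size $s\times s$. Then $H^{-1}$ can be applied to an $ms\times s$ matrix in $\sO(ms^\omega)$ operations~\cite{LCC,GJV}; see~\cite[Appendix]{EGGSV}.
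\end{itemize}

When a subroutine needs $n^{O(1)}$ distinct field elements and $\FF$ is too small, we run it over an extension of degree $O(\log n)$. This multiplies its cost by a power of $\log n$, and changes neither ranks nor inverses. The splitting must be defined over $\FF$ itself, and we will construct it there.

\section{Algorithm}

We first present the algorithm {\sc FastConMat}. Its two subroutines are developed in Sections~\ref{sec:split} and~\ref{sec:solve}.

\begin{algorithm}[H]
\caption{{\sc FastConMat}}
\KwData{An $n\times n$ filtered boundary matrix of $(C,d)$}
\KwResult{A connection matrix}
choose a decomposition $C=C^h\oplus C^c\oplus C^t$ by Proposition~\ref{prop:split}\;
$X:=$ {\sc SparseSolve}$(d^{th},d^{tc})$\;
$\Delta:=d^{cc}-d^{ch}X$\;
\lIf{line 1 or line 2 failed, or $\Delta_\circ\ne0$}{start again}
\Return{$\Delta$}
\end{algorithm}

\subsection{Finding a splitting}\label{sec:split}

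For $0\le r\le N$, a \emph{random shear} of type $(N,r)$ is a matrix
\[
g=\begin{pmatrix}I_r&0\\ \Gamma+w\ell\tp&I_{N-r}\end{pmatrix},
\]
where $\Gamma$ is an $(N-r)\times r$ Toeplitz matrix and $w,\ell$ are column vectors. Their parameters are drawn independently and uniformly, from $\FF$ if it is finite and from a subset of size $4N$ otherwise. Both $g$ and $g^{-1}$ have cost $N$. Toeplitz preconditioning is standard~\cite{KS}. The rank one term is there to give a constant success probability over $\ZZ_2$.

\begin{prop}\label{prop:shear}
Let $\cZ\subseteq\FF^N$ be a subspace of codimension $r$. With probability at least $1/6$, the first $r$ columns of $g$ span a complement of $\cZ$.
\end{prop}

\begin{proof}
We may assume $0<r<N$. Write $\cZ=\ker(D_1\ D_2)$, where $D_1$ is $r\times r$ and $(D_1\ D_2)$ has rank $r$. With $M=D_1+D_2\Gamma$, we need the non-vanishing of
\begin{equation}\label{eq:det}
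\det(M+D_2w\ell\tp)=\det M+\ell\tp\adj(M)D_2w .
\end{equation}
For each $x\neq0$, the linear map $\Gamma\mapsto\Gamma x$ is onto $\FF^{N-r}$, because its matrix consists of successive shifts of $x$.

Suppose that $\FF$ is finite. Then $\Gamma x$ is uniform, so the expected number of $x\ne0$ with $(x,\Gamma x)\in\cZ$ is at most $|\cZ|/|\FF|^{N-r}=1$. These $x$ are the non-zero vectors of $\ker M$. By Markov's inequality, $\dim\ker M\le1$ with probability at least $2/3$. Fix such a $\Gamma$.

If $M$ is invertible, then for every $w$ the expression~\eqref{eq:det} is a non-zero affine function of $\ell$. It is non-zero with probability at least $1/2$. Otherwise $\adj M=x\lambda$ for a non-zero column $x$ and a non-zero row $\lambda$ with $\lambda M=0$. Here $\lambda D_2\neq0$, since otherwise $\lambda D_1=0$ as well. Then~\eqref{eq:det} equals $(\ell\tp x)(\lambda D_2w)$, which is non-zero with probability at least $1/4$.

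Suppose that $\FF$ is infinite. Over its algebraic closure, the lines of $\cZ$ form a family of dimension $N-r-1$. Each line that is spanned by some $(x,y)$ with $x\neq 0$ imposes $N-r$ independent conditions $\Gamma x=y$ on $\Gamma$. Hence $M$ is invertible for a generic $\Gamma$. So~\eqref{eq:det} is a non-zero polynomial of degree at most $2r$, and the Schwartz--Zippel lemma applies.
\end{proof}

\begin{prop}\label{prop:split}
Suppose that $d$ has $z$ non-zero entries, and let $\mu=n+z$. There is a procedure that takes $\sO(n\mu)$ operations and either fails or returns a decomposition such that
\begin{itemize}
\item[(i)] $\dim C^h_{p,q}=\dim C^t_{p,q-1}$ for all $p,q$, and
\item[(ii)] all maps $\iota^x$ and $\pi^x$ have cost $n$.
\end{itemize}
With probability at least $1-1/n$ it returns a complete splitting.
\end{prop}

\begin{proof}
Use (F2) to compute, once for each pair $(p,q)$, the rank $r_{p,q}$ of $d_\circ:C_{p,q}\to C_{p,q-1}$. Now fix $(p,q)$ with $N=\dim C_{p,q}>0$, and put $r=r_{p,q}$ and $r'=r_{p,q+1}$. Fail if $r+r'>N$. Let $\cB\subseteq\cZ$ be the boundaries and the cycles of $d_\circ$ in $C_{p,q}$. We describe the construction assuming that all calls to (F2) answer correctly, so that $\dim\cB=r'$ and $\cZ$ has codimension $r$.

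Draw shears $g_1$ of type $(N,N-r')$ until the first $N-r'$ columns span a complement $S$ of $\cB$. To test this, check that the last $r'$ rows of $g_1^{-1}d_\circ|_{C_{p,q+1}}$ have rank $r'$. Let the remaining columns of $g_1$ span $C^t_{p,q}$.

Since $\cZ+S=C_{p,q}$, the space $\cZ\cap S$ has codimension $r$ in $S$. In the chosen basis of $S$, draw shears $g_2$ of type $(N-r',r)$ until the first $r$ columns span a complement $C^h_{p,q}$ of $\cZ\cap S$. To test this, check that $d_\circ$ has rank $r$ on their span. Let the remaining columns of $g_2$ span $C^c_{p,q}$.

By construction, $d_\circ$ maps $C^h_{p,q}$ bijectively onto the boundaries in $C_{p,q-1}$. The projection $\pi^t$ maps these bijectively onto $C^t_{p,q-1}$. Thus we have a complete splitting.

Stop each loop with failure after $O(\log n)$ draws. There are at most $2n$ loops, so Proposition~\ref{prop:shear} and (F2) give the stated probability. The pair $(p,q)$ costs $\sO\bigl(\mu\sum_{|q'-q|\le1}\dim C_{p,q'}\bigr)$, and these costs add up to $\sO(n\mu)$. Properties (i) and (ii) hold even when some answer of (F2) is wrong.
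\end{proof}

\subsection{Inverting a sparse matrix}\label{sec:solve}

In this subsection $N=ms$, and $E$ consists of the first $s$ columns of $I_N$. Blocks have size $s\times s$ and are indexed from $0$. For an $N\times N$ matrix $B$, put
\[
\cK=(E\ \ BE\ \cdots\ B^{m-1}E),\qquad
\cL=(E\ \ B\tp E\ \cdots\ (B\tp)^{m-1}E)\tp,\qquad
G_l=E\tp B^lE .
\]
These give two block Hankel matrices,
\[
H_0=\cL\cK=(G_{i+j})_{0\le i,j<m},\qquad H_1=\cL B\cK=(G_{i+j+1})_{0\le i,j<m}.
\]
If $H_1$ is invertible, then so are $\cK$, $\cL$, $B$, and $H_0$. The algorithms of~\cite{EGGSV,CK} evaluate $B^{-1}=\cK H_1^{-1}\cL$, which involves $m^2$ dense blocks. The following formula needs only $2m-1$. For a block matrix $Y$, write $\Sigma_l(Y)=\sum_{i+j=l}Y_{ij}$ for its $l$th antidiagonal sum.

\begin{prop}\label{prop:formula}
Suppose that $H_1$ is invertible, and let $W_l=\Sigma_l(H_1^{-1})-\Sigma_{l+1}(H_0^{-1})$. Then
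\begin{equation}\label{eq:formula}
B^{-1}=\sum_{\substack{i,j\ge0\\ i+j\le 2m-2}}B^i\,E\,W_{i+j}\,E\tp B^j .
\end{equation}
\end{prop}

\begin{proof}
The identity $\det H_1=\det B\cdot\det H_0$ holds over every commutative ring. Apply it to $B+\epsilon M$ over $\FF[\epsilon]/(\epsilon^2)$, where $M$ is arbitrary, and denote coefficients of $\epsilon$ by a dot. For invertible $H$ we have $\det(H+\epsilon\dot H)=(1+\epsilon\tr(H^{-1}\dot H))\det H$. Therefore
\begin{align*}
\tr(B^{-1}M)&=\tr(H_1^{-1}\dot H_1)-\tr(H_0^{-1}\dot H_0)\\
&=\sum_l\tr\bigl(\Sigma_l(H_1^{-1})\dot G_{l+1}\bigr)-\sum_l\tr\bigl(\Sigma_l(H_0^{-1})\dot G_l\bigr)
=\sum_{l=0}^{2m-2}\tr(W_l\dot G_{l+1}),
\end{align*}
where the last step uses $\dot G_0=0$. Substitute $\dot G_{l+1}=\sum_{i+j=l}E\tp B^jMB^iE$ and permute the factors cyclically. The result is $\tr(XM)$, where $X$ is the right side of~\eqref{eq:formula}. Since $M$ is arbitrary, $X=B^{-1}$.
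\end{proof}

The antidiagonal sums can be obtained from a few block rows and columns of the inverse. Identity~\eqref{eq:bezout} below is the classical Bezoutian form of a Hankel inverse; compare~\cite{LCC}.

\begin{prop}\label{prop:sums}
Let $H$ be block Hankel with $m\times m$ blocks. In $\sO(ms^\omega)$ operations one can decide whether $H$ is invertible and, if it is, compute all sums $\Sigma_l(H^{-1})$.
\end{prop}

\begin{proof}
Let $Z$ be the block shift with $Z_{i+1,i}=I_s$. Put $u=ZHE$ and $v=E\tp HZ\tp$. The blocks of $ZH$ and $HZ\tp$ agree outside the first block row and column, and
\begin{equation}\label{eq:displ}
ZH-HZ\tp=uE\tp-Ev .
\end{equation}
Run (F3) on $H$ and $H\tp$, stopping at its time bound, to solve
\[
Ha=E,\qquad Hb=u,\qquad \tilde aH=E\tp,\qquad \tilde bH=v .
\]
Check the four answers by polynomial matrix multiplication. If $H$ is invertible, the checks succeed.

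Conversely, suppose that they succeed, and let $y$ be a row with $yH=0$. Then $yE=0$ and $yu=0$, so $yZH=0$ by~\eqref{eq:displ}. Repeating the argument gives $yZ^iE=0$ for all $i$. These are the blocks of $y$, so $y=0$ and $H$ is invertible.

Let $Y=H^{-1}$. Multiplying~\eqref{eq:displ} by $Y$ on both sides gives $YZ-Z\tp Y=b\tilde a-a\tilde b$. With blocks out of range read as zero, this says
\[
Y_{i,j+1}-Y_{i+1,j}=b_i\tilde a_j-a_i\tilde b_j\qquad(i,j\ge0).
\]
Also $Y_{i,0}=a_i$ and $Y_{0,j}=\tilde a_j$. Define $\Phi(x)=\sum_ia_ix^{i+1}$ and $\Psi(x)=I_s-\sum_ib_ix^{i+1}$, and define $\tilde\Phi,\tilde\Psi$ in the same way from $\tilde a,\tilde b$. Comparing coefficients, we obtain
\begin{equation}\label{eq:bezout}
(x-y)\sum_{i,j}Y_{ij}x^iy^j=\Phi(x)\tilde\Psi(y)-\Psi(x)\tilde\Phi(y).
\end{equation}
Differentiate formally in $x$ and set $y=x$. In any characteristic this yields
\[
\sum_l\Sigma_l(Y)x^l=\Phi'(x)\tilde\Psi(x)-\Psi'(x)\tilde\Phi(x).
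\]
Two polynomial matrix products complete the computation.
\end{proof}

It remains to make $H_1$ invertible. This is achieved for a different sparse projection in~\cite[Section~2]{EGGSV}. We give a direct argument for our $E$. Let $V=(x_j^{\,i-1})_{1\le i,j\le N}$ be a Vandermonde matrix with distinct non-zero nodes $x_j$. For vectors $\alpha,\beta,\delta$ of length $N$, put
\[
\Pi_1=V\diag(\alpha),\qquad \Pi_2=\diag(\beta)\,V\tp\diag(\delta).
\]

\begin{prop}\label{prop:generic}
If $T$ is an invertible $N\times N$ matrix and $B=\Pi_1T\Pi_2$, then $\det H_1$ is a non-zero polynomial in $\alpha,\beta,\delta$ of degree at most $3N^2$.
\end{prop}

\begin{proof}
The entries of $B^l$ have degree $3l$, so $\det H_1=\det\cL\det B\det\cK$ has degree at most $3Nm$. Clearly $\det B\ne0$.

Let $M=V\diag(\alpha)T\diag(\beta)V\tp$. For intervals $I,J$ of equal length, the Cauchy--Binet formula gives
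\[
\det M_{I,J}=\sum_{I',J'}\det V_{I,I'}\,\det T_{I',J'}\,\det V_{J,J'}\prod_{i\in I'}\alpha_i\prod_{j\in J'}\beta_j .
\]
The monomials in this sum are distinct. The minors of $V$ on consecutive rows are non-zero, and $T$ has a non-zero minor of every order. Hence $\det M_{I,J}\neq0$.

Work over $\FF(\alpha,\beta)$ and substitute $\delta_i=\tau^i$ for a new variable $\tau$. Then $B=MD$ with $D=\diag(\tau,\dots,\tau^N)$. Let $\cK_j$ consist of the first $j$ block columns of $\cK$, and write $[r]=\{1,\dots,r\}$. We claim that the maximal minor of $\cK_j$ on the rows $[js]$ is non-zero, and that no maximal minor of $\cK_j$ has a smaller order of vanishing at $\tau=0$.

This is clear for $\cK_1=E$. Assume it for $j<m$, and let $\nu$ be that order of vanishing. Since $\cK_{j+1}=(E\ \ MD\cK_j)$, the minor on a set $I$ of $(j+1)s$ rows is
\[
\det(\cK_{j+1})_I=\sum_{|J|=js}\det(E\ \ M_{\cdot,J})_I\;\tau^{\sum_{i\in J}i}\,\det(\cK_j)_J .
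\]
Every term has order at least $\nu+\sum_{i\in[js]}i$, and the inequality is strict unless $J=[js]$. For $I=[(j+1)s]$ and $J=[js]$, the first factor is the minor of $M$ on the rows $s+1,\dots,(j+1)s$ and the columns $[js]$. It is non-zero. This proves the claim, and the case $j=m$ gives $\det\cK\ne0$.

Finally, $(B\tp)^iE=D(M\tp D)^iED_1^{-1}$, where $D_1$ is the leading $s\times s$ block of $D$. So, up to invertible diagonal factors, $\cL\tp$ is the matrix $\cK$ built from $M\tp$. The same argument gives $\det\cL\neq0$.
\end{proof}

\begin{algorithm}[H]
\caption{{\sc SparseSolve}}
\KwData{A square matrix $T$ of order at most $n$ and a matrix $R$ with at most $k$ columns, both of cost $\mu$, where $1\le k\le n\le\mu$}
\KwResult{$T^{-1}R$, or failure}
$s:=\min\{n,\lceil(k\mu)^{1/\omega}\rceil\}$, \ $m:=\lceil n/s\rceil$, \ $N:=ms$\;
pad $T$ with an identity block and $R$ with zeros, to $N$ rows\;
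draw $\alpha,\beta,\delta$ from a set of $6N^2$ field elements, and let $B$ stand for $\Pi_1T\Pi_2$\;
compute $G_0,\dots,G_{2m-1}$\;
compute $W_0,\dots,W_{2m-2}$ by Proposition~\ref{prop:sums}, and fail if $H_1$ is singular\;
$F_{2m-1}:=0$, \ $X_{2m-1}:=0$\;
\For{$i:=2m-2$ down to $0$}{
$F_i:=W_iE\tp+F_{i+1}B$\;
$X_i:=E\,(F_i\Pi_1R)+BX_{i+1}$\;
}
\Return{$\Pi_2X_0$ without the padding}
\end{algorithm}

\begin{theorem}\label{thm:solve}
{\sc SparseSolve} takes $\sO(n\mu+n(k\mu)^{1-1/\omega})$ operations. If $T$ is singular, it fails. If $T$ is invertible, it returns $T^{-1}R$ with probability at least $1/2$, and fails otherwise. In particular, an invertible $n\times n$ matrix with $\sO(n)$ non-zero entries over any field can be inverted by a Las Vegas algorithm in an expected $\sO(n^{3-2/\omega})$ operations.
\end{theorem}

\begin{proof}
If $T$ is singular, so is $H_1$. If $T$ is invertible, so is $H_1$ with probability at least $1/2$, by Proposition~\ref{prop:generic} and the Schwartz--Zippel lemma. In that case $\Pi_1$ and $\Pi_2$ are invertible, and $T^{-1}=\Pi_2B^{-1}\Pi_1$. The loop computes
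\[
F_i=\sum_{j=0}^{2m-2-i}W_{i+j}E\tp B^j,\qquad X_0=\sum_{i=0}^{2m-2}B^iEF_i\Pi_1R .
\]
By Proposition~\ref{prop:formula}, $X_0=B^{-1}\Pi_1R$. So the output is correct.

For the cost, note that $N<2n$ and that $B$ has cost $\mu$. Line 4 applies $B$ to fewer than $2ms$ vectors. Line 5 takes $\sO(ms^\omega)$ operations. Each iteration of the loop multiplies $s$ rows by $B$, $\Pi_1$, and $R$, and multiplies at most $k$ columns by $B$. Products with $E$ only copy entries. The total is
\[
\sO(ms\mu+mk\mu+ms^\omega)=\sO(n\mu+mk\mu),
\]
because $s^\omega=O(k\mu)$. If $s=n$, then $mk\mu\le n\mu$. Otherwise $m\le2n(k\mu)^{-1/\omega}$. The last assertion is the case $R=I_n$.
\end{proof}

\subsection{Correctness and running time}

\begin{theorem}\label{thm:main}
Let $(C,d)$ be a filtered chain complex over any field, given by an $n\times n$ matrix with $z$ non-zero entries. Put $\mu=n+z$, and let $k$ be the total dimension of its Conley indices. {\sc FastConMat} always returns a connection matrix of $(C,d)$, and its expected number of operations is
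\[
\sO\bigl(n\mu+n(k\mu)^{1-1/\omega}\bigr).
\]
The equivalences $\varphi$ and $\psi$ can be computed within the same bound.
\end{theorem}

\begin{proof}
Suppose that the algorithm returns $\Delta$. Then {\sc SparseSolve} did not fail, so $T=d^{th}$ is invertible. By Proposition~\ref{prop:split}(i), $T$ is block triangular with square diagonal blocks. Hence $T_\circ$ is invertible and the decomposition is a splitting. By Proposition~\ref{prop:cancel}, $(C^c,\Delta)$ is filtered homotopy equivalent to $(C,d)$. The algorithm has checked that $\Delta_\circ=0$, so $\Delta$ is a connection matrix.

Now consider one pass through lines 1--4, with $n\ge2$. All maps $d^{xy}$ have cost $\mu$ by Proposition~\ref{prop:split}(ii), so lines 1, 3, and 4 take $\sO(n\mu)$ operations. In line 2 we call {\sc SparseSolve} with the column bound $\max\{1,\dim C^c\}$.

With probability at least $1-1/n$ the decomposition is a complete splitting. Then $\dim C^c=k$, line 2 runs within the stated bound, and the pass succeeds with probability at least $1/2$. In the remaining cases line 2 takes $\sO(n^2\mu)$ operations, which contributes $\sO(n\mu)$ to the expectation. The passes are independent, and each succeeds with probability at least $1/4$. This proves the bound.

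Finally, $\varphi=\iota^c-\iota^hX$. To obtain $\psi$ from~\eqref{eq:schur}, repeat {\sc SparseSolve}$(T\tp,(d^{ch})\tp)$ until it succeeds.
\end{proof}

\begin{corollary}\label{cor:simplicial}
For any Morse decomposition of a simplicial complex with $n$ simplices, a connection matrix can be computed in an expected $\sO(n^{3-2/\omega})$ operations. If $k\le n^{1/(\omega-1)}$, then $\sO(n^2)$ operations suffice.
\end{corollary}

\begin{proof}
Use $\mu=O(n\log n)$ and $k\le n$. If $k\le n^{1/(\omega-1)}$, then $(kn)^{1-1/\omega}\le n$.
\end{proof}

With the current bound on $\omega$, the nearly quadratic range includes all $k\le n^{0.79}$.

\subsection{A deterministic variant for dense matrices}

We recall how {\sc ConMat}~\cite{DHL} works. The \emph{pivot} of a column is its lowest non-zero row. A column is \emph{homogeneous} if its pivot lies in its own Morse set, and that pivot is then \emph{targetable}. The columns are processed from left to right. Each is scanned from the bottom up, and an entry is cleared whenever its row is the pivot of an earlier homogeneous column. At the end, all homogeneous and targetable indices are deleted. The following result is a routine application of fast elimination; compare~\cite{DLM}.

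\begin{theorem}\label{thm:dense}
Over any field, a connection matrix of an $n\times n$ filtered boundary matrix $A$ can be computed deterministically in $O(n^\omega)$ operations. Over $\ZZ_2$, the result is the matrix returned by {\sc ConMat}.
\end{theorem}

\begin{proof}
Let $J_h$ index the columns of $A_\circ$ that are not in the span of the columns to their left. Let $J_t$ index the rows of $A_\circ$ that are not in the span of the rows below them. Equivalently, $J_t$ is the set of pivots of the non-zero vectors in the image of $A_\circ$. These rank profiles can be computed in $O(n^\omega)$ operations~\cite{JPS}.

If $y$ lies in the image and has pivot $i$, then $A_\circ y=0$ shows that $i\notin J_h$. Thus $J_h$ and $J_t$ are disjoint. Let $J_c$ be the set of remaining indices. A row basis and a column basis meet in an invertible submatrix, so $J_h,J_c,J_t$ define a complete splitting. Evaluating $\Delta$ in~\eqref{eq:schur} takes one inversion and two multiplications.

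On the diagonal blocks, {\sc ConMat} performs left-to-right additions on $A_\circ$ and leaves the non-zero columns with distinct pivots. Its homogeneous and targetable indices are therefore $J_h$ and $J_t$. It only adds homogeneous columns, so by induction the final column $j$ has the form $A[\cdot,j]+A[\cdot,J_h]x$. For $j\in J_c$, this column is supported in earlier Morse sets, where all targetable rows have been cleared. Hence $x=-T^{-1}A[J_t,j]$, and the retained part of the column is column $j$ of $\Delta$.
\end{proof}

\section{Hardness of connection matrices}

In this section $\FF=\ZZ_2$. Connection matrices are in general not unique, so one might hope that some of them are easier to compute than the Schur complement~\eqref{eq:schur}. The next observation rules this out for the inputs that we construct.

\begin{prop}\label{prop:unique}
Suppose that every Conley index has dimension at most one, and that any two grades with non-zero indices in the same degree are incomparable. Then the connection matrix is unique.
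\end{prop}

\begin{proof}
A filtered chain isomorphism between two Conley complexes preserves degrees. By incomparability it is diagonal. Over $\ZZ_2$, an invertible diagonal matrix is the identity.
\end{proof}

For $N\times N$ matrices $X$ and $Y$, consider the complex in degrees $1$ and $0$ with boundary $\left(\begin{smallmatrix}I&Y\\X&0\end{smallmatrix}\right)$. Place the rows and columns of $I$ in a single grade. Give each column of $Y$ its own grade above it, and each row of $X$ its own grade below it. By Propositions~\ref{prop:cancel} and~\ref{prop:unique}, the only connection matrix has $XY$ as its off-diagonal block. So the exponent in Theorem~\ref{thm:dense} is optimal.

We now treat simplicial complexes. The idea of encoding a sparse matrix in a two-dimensional complex is due to Edelsbrunner and Parsa~\cite{EP}, who used it to relate ranks to Betti numbers.

\begin{prop}\label{prop:gadget}
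Let $Q$ be an invertible $N\times N$ matrix with $z$ non-zero entries. In $\sO(z)$ time one can construct a multivector field on a two-dimensional simplicial complex with $O(z)$ simplices whose minimum Morse decomposition has a unique connection matrix. This matrix contains $Q^{-1}$ as a submatrix.
\end{prop}

\begin{proof}
For each row $i$, take a triangle $\tau_i=a_ib_ic_i$ on new vertices, and put $e_i=a_ib_i$. For each column $j$, with non-zero entries in the rows $i_1<\dots<i_r$, write
\[
(x_1,\dots,x_{2r})=(a_{i_1},b_{i_1},\dots,a_{i_r},b_{i_r}).
\]
Take a new vertex $w_j$ and the \emph{fan} of triangles $w_jx_lx_{l+1}$, $1\le l<2r$. Call the edges $w_jx_l$ with $1<l<2r$ \emph{inner}, and put $f_j=w_jx_1$. Let $K$ consist of all these triangles and their faces.

Let $M$ consist of all fan triangles, all inner edges, and all edges $e_i$. It is convex, because it occupies two consecutive dimensions. Let $\mv$ consist of $M$ and singletons. From a vertex, or from an edge outside $M$, the only other simplices that a path can reach are vertices. No path enters $\tau_i$ from another simplex. Hence the Morse sets are exactly the multivectors, and singletons of equal dimension are incomparable.

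The set $M$ has $2z-N$ triangles and $2z-N$ edges. Let $T$ be the block of the boundary matrix between them. The boundary of a chain of fan triangles avoids the inner edges exactly when the chain has a constant coefficient $y_j$ on each fan $j$. In that case $T$ sends the chain to $\sum_i(Qy)_ie_i$. Hence $T$ is invertible, and $T^{-1}e_i$ has coefficient $(Q^{-1})_{ji}$ on fan $j$.

Thus $M$ has zero Conley index, and Proposition~\ref{prop:unique} applies. The triangles of $M$, the simplices outside $M$, and the edges of $M$ form a complete splitting. We have $d^{tc}\tau_i=e_i$, and $f_j$ is a face of just one triangle, which belongs to fan $j$. By~\eqref{eq:schur}, $\Delta[f_j,\tau_i]=(Q^{-1})_{ji}$.
\end{proof}

If $Q$ is the lower bidiagonal matrix of ones, then $z=2N-1$ and $Q^{-1}$ has $N(N+1)/2$ non-zero entries. So there are inputs with $n$ simplices whose only connection matrix has $\Omega(n^2)$ non-zero entries.

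\begin{theorem}\label{thm:equiv}
For every $\theta\ge2$, the following are equivalent for randomized algorithms that succeed with high probability.
\begin{itemize}
\item[(i)] A connection matrix of any Morse decomposition of a simplicial complex with $n$ simplices can be computed in $\sO(n^\theta)$ time.
\item[(ii)] The same holds for minimum Morse decompositions of two-dimensional complexes.
\item[(iii)] Any invertible matrix with $z$ non-zero entries can be inverted in $\sO(z^\theta)$ time.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:gadget}.

Assume (iii). With high probability, Proposition~\ref{prop:split} gives a complete splitting in $\sO(n^2)$ time. The map $T$ is composed of the sparse boundary matrix, shears, and their inverses. Fixing one argument of a bilinear polynomial multiplication algorithm~\cite{CaKa} gives a linear straight-line program of nearly linear length for each shear. We thus obtain such a program of length $\sO(n)$ for $T$.

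Collect the values of its gates in a vector $y$. The program then reads $y=\Lambda y+Ux$ and $Tx=U'y$, where $\Lambda$ is strictly lower triangular and the three matrices have $\sO(n)$ non-zero entries. In the sparse matrix
\[
\begin{pmatrix}I-\Lambda&-U\\U'&0\end{pmatrix},
\]
the Schur complement of $I-\Lambda$ is $U'(I-\Lambda)^{-1}U=T$. So this matrix is invertible, and the lower right block of its inverse is $T^{-1}$. We compute it by (iii). The remaining products in~\eqref{eq:schur} apply maps of cost $n$ to $O(n)$ vectors, which takes $\sO(n^2)$ time.
\end{proof}

\section{Conclusions}

The cubic bound for connection matrices of simplicial Morse decompositions can be lowered to an expected $\sO(n^{3-2/\omega})$, with no restriction on the dimension, the poset, or the field. For dense filtered complexes over $\ZZ_2$, the exponent of the problem is exactly that of matrix multiplication. For simplicial complexes it is exactly that of sparse inversion, and it lies between $2$ and $19/9$.

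The statement one would most like is a bound $n^{2+o(1)}$ for every Morse decomposition, matching the size of the output. We have proved it only when the Conley indices have total dimension at most $n^{1/(\omega-1)}$. By Theorem~\ref{thm:equiv}, the general case over $\ZZ_2$ is equivalent to inverting sparse matrices in nearly quadratic time, which we leave open. We also leave open whether Theorem~\ref{thm:main} can be derandomized. Our results are asymptotic, and we make no claim that they outperform {\sc ConMat} in practice.

\begin{thebibliography}{99}\small

\bibitem{ADVXXZ} J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, and R. Zhou. More asymmetry yields faster matrix multiplication. In \emph{Proc. SODA}, 2025.

\bibitem{ABZ} A. Amanov, M. van den Berg, and J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem{BS} W. Baur and V. Strassen. The complexity of partial derivatives. \emph{Theoret. Comput. Sci.} 22, 1983.

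\bibitem{CaKa} D. G. Cantor and E. Kaltofen. On fast multiplication of polynomials over arbitrary algebras. \emph{Acta Inform.} 28, 1991.

\bibitem{CK} S. Casacuberta and R. Kyng. Faster sparse matrix inversion and rank computation in finite fields. In \emph{Proc. ITCS}, 2022. arXiv:2106.09830.

\bibitem{DHL} T. K. Dey, A. Haas, and M. Lipi\'nski. Computing a connection matrix and persistence efficiently from a Morse decomposition. arXiv:2502.19369, 2025.

\bibitem{DLM} T. K. Dey, M. Lavrenko, and S. Mukherjee. An optimal algorithm for computing minimal homology presentation and resolution in 2-parameter. arXiv:2612.05934, 2026.

\bibitem{DLMS} T. K. Dey, M. Lipi\'nski, M. Mrozek, and R. Slechta. Computing connection matrices via persistence-like reductions. \emph{SIAM J. Appl. Dyn. Syst.} 23, 2024.

\bibitem{DLSW} M. L. Do\u{g}an, V. Lysikov, K. Sakabe, and M. Walter. Tensor value and the 9/4 bound for matrix multiplication. arXiv:2611.09716, 2026.

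\bibitem{EGGSV} W. Eberly, M. Giesbrecht, P. Giorgi, A. Storjohann, and G. Villard. Faster inversion and other black box matrix computations using efficient block projections. In \emph{Proc. ISSAC}, 2007. arXiv:cs/0701188.

\bibitem{EP} H. Edelsbrunner and S. Parsa. On the computational complexity of Betti numbers: reductions from matrix rank. In \emph{Proc. SODA}, 2014.

\bibitem{Fr} R. Franzosa. The connection matrix theory for Morse decompositions. \emph{Trans. Amer. Math. Soc.} 311, 1989.

\bibitem{FK} U. Fugacci and M. Kerber. Chunk reduction for multi-parameter persistent homology. In \emph{Proc. SoCG}, 2019.

\bibitem{GJV} P. Giorgi, C.-P. Jeannerod, and G. Villard. On the complexity of polynomial matrix computations. In \emph{Proc. ISSAC}, 2003.

\bibitem{HMS} S. Harker, K. Mischaikow, and K. Spendlove. A computational framework for connection matrix theory. \emph{J. Appl. Comput. Topol.} 5, 2021.

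\bibitem{JPS} C.-P. Jeannerod, C. Pernet, and A. Storjohann. Rank-profile revealing Gaussian elimination and the CUP matrix decomposition. \emph{J. Symbolic Comput.} 56, 2013.

\bibitem{KS} E. Kaltofen and B. D. Saunders. On Wiedemann's method of solving sparse linear systems. In \emph{Proc. AAECC-9}, 1991.

\bibitem{LCC} G. Labahn, D. K. Choi, and S. Cabay. The inverses of block Hankel and block Toeplitz matrices. \emph{SIAM J. Comput.} 19, 1990.

\bibitem{LKMW} M. Lipi\'nski, J. Kubica, M. Mrozek, and T. Wanner. Conley--Morse--Forman theory for generalized combinatorial multivector fields on finite topological spaces. \emph{J. Appl. Comput. Topol.} 7, 2023.

\bibitem{MW} M. Mrozek and T. Wanner. \emph{Connection Matrices in Combinatorial Topological Dynamics}. Springer, 2025.

\bibitem{OAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

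\bibitem{Pan} V. Y. Pan. \emph{Structured Matrices and Polynomials}. Birkh\"auser, 2001.

\bibitem{RS} J. W. Robbin and D. A. Salamon. Lyapunov maps, simplicial complexes and the Stone functor. \emph{Ergodic Theory Dynam. Systems} 12, 1992.

\bibitem{Sk} E. Sk\"oldberg. Morse theory from an algebraic viewpoint. \emph{Trans. Amer. Math. Soc.} 358, 2006.

\bibitem{TYP} \'A. Torras-Casas, K. M. Yim, and U. Pennig. Computing connection matrices of Conley complexes via algebraic Morse theory. arXiv:2503.09301, 2025.

\bibitem{Vi} G. Villard. Kaltofen's division-free determinant algorithm differentiated for matrix adjoint computation. \emph{J. Symbolic Comput.} 46, 2011. arXiv:0810.5647; see also arXiv:0804.1021.

\bibitem{Wi} D. H. Wiedemann. Solving sparse linear equations over finite fields. \emph{IEEE Trans. Inform. Theory} 32, 1986.

\end{thebibliography}

\end{document}
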